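\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\cp{\mathbf{CP}^2}
\def\cpbar{\overline{\mathbf{CP}}^{2}}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\spinc{\mathrm{Spin}^c}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\psc}{PSC}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diff}{Diff}
\DeclareMathOperator{\im}{Im}

\title{Positive scalar curvature, concordance\\ and a shrinking summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
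\maketitle

\begin{abstract}
We give a short proof of Ruberman's theorem that on $\#_{2n}\cp\#_k\cpbar$, for $n\ge2$ and $k>10n$, every concordance class of positive scalar curvature metrics contains infinitely many isotopy classes. The gauge theory is reduced to a mod $2$ count of Seiberg--Witten solutions along one line segment of perturbations on $X\#(S^2\times S^2)$. We make this count directly, by shrinking the second summand to a point and using one scale-invariant inequality. No gluing theorem or wall-crossing formula is assumed.
\end{abstract}

\section{Introduction}

Two metrics of positive scalar curvature (psc) on a closed manifold $Z$ are \emph{isotopic} if they lie in the same path component of the space $\psc(Z)$ of such metrics. They are \emph{concordant} if they are the boundary values of a psc metric on $Z\times[0,1]$ which is a product near the boundary. Isotopy implies concordance, and Ruberman showed that the converse fails in dimension $4$. His theorem \cite[Corollary 5.2, Theorems 5.3 and 5.5]{R01} says that for $n\ge2$ and $k>10n$ the manifold $\#_{2n}\cp\#_k\cpbar$ has psc metrics, and that each of their concordance classes contains infinitely many isotopy classes. In particular its space of psc metrics has infinitely many components. We reprove this statement in full as Corollary~\ref{main}. The independent result on non-orientable manifolds in the last part of \cite{R01} is not considered here.

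The original proof sums a $1$--parameter Seiberg--Witten invariant over an orbit of $\spinc$ structures, and evaluates the sum by wall-crossing and gluing. Baraglia and Konno \cite{BK} later proved a general gluing formula, which computes the mod $2$ invariant of a reflection in an $S^2\times S^2$ summand. Baraglia \cite{B} combined it with Wall's diffeomorphisms and a finiteness property of the invariants to study mapping class groups, and Auckly and Ruberman \cite{AR} extended the results on $\psc$ to higher homotopy groups. In all of this work the difficult step is a parameterized gluing theorem. It is proved in \cite{R01,BK} from the theory of monopoles on cylindrical-end manifolds and their Kuranishi models \cite{N}, and by Tomlin \cite{T1,T2} from a connected sum theorem for families Bauer--Furuta invariants. Families Bauer--Furuta theory has also been used recently by Kang, Park and Taniguchi \cite{KPT} to show that $\psc(S^4)$ is disconnected.

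The main purpose of this paper is to replace that step by an elementary argument. We perturb the equations on $X\#(S^2\times S^2)$ by $t\omega$, where $\omega$ is a fixed form supported in the second summand, and treat $t$ as one of the unknowns. The extra unknown removes the cokernel which that summand would contribute, so there is no obstruction to analyse. The resulting linear estimate is scale-invariant, so the summand can be shrunk to a point, and the limit is the closed manifold $X$ itself. A single convergence lemma and the contraction mapping principle then match the solutions with those on $X$. This proves the case of the Baraglia--Konno formula that we need. The pattern of the analysis, with $L^4$ and $L^2$ norms on a conformal connected sum, comes from instanton theory \cite[\S7.2]{DK}. For the linear theory of a collapsing summand compare \cite{AT}.

The rest of the proof is also shortened, by working with the whole diffeomorphism group instead of the powers of one element. If the orbit of a psc metric met only finitely many components, then a finite set of $\spinc$ structures would contain an infinite orbit. This argument uses the finitely supported cocycle of \cite{B}, reduced mod $2$, and needs no orientations or composition laws. On the other hand the whole orbit lies in one concordance class, by the bordism argument of Gromov and Lawson \cite{GL}. Thus neither pseudoisotopy nor the bordism groups of diffeomorphisms are required.

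\section{A mod 2 invariant of pairs of metrics}

We begin with the count of solutions along a path, introduced in \cite{R98}. We use only the standard compactness and transversality theory on closed manifolds, as in \cite{M,LL}.

\begin{notation}
Closed $4$--manifolds are oriented and simply connected, and $\diff(Y)$ is the group of orientation-preserving diffeomorphisms of $Y$. A $\spinc$ structure $\Gamma$ is determined by $c=c_1(\Gamma)$, and has formal dimension $d(\Gamma)=\frac14(c^2-\sigma(Y))-1-b^+(Y)$. Let $\Pi$ be the contractible space of pairs $h=(g,\mu)$, where $g$ is a metric and $\mu$ is a $g$--self-dual $2$--form. The Seiberg--Witten equations for $(\Gamma,h)$ are
\[
D_A\varphi=0,\qquad F_A^++i\mu=q(\varphi),
\]
where $q(\varphi)$ acts on positive spinors as $\varphi\varphi^*-\frac12|\varphi|^2$. We write $s$ for scalar curvature, and $|\mu|$ for the pointwise operator norm of Clifford multiplication by $\mu$. The Weitzenb\"ock formula at a maximum of $|\varphi|$ shows that a solution with $\varphi\not\equiv0$ satisfies
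\begin{equation}\label{sup}
\max|\varphi|^2\le\max\,(2|\mu|-s).
\end{equation}
\end{notation}

For the rest of this section suppose that $b^+(Y)\ge3$, and consider only $\spinc$ structures with $d(\Gamma)=-1$. Call $h$ \emph{empty} for $\Gamma$ if there are no solutions for $(\Gamma,h)$. Call a path between empty parameters \emph{regular} if all solutions along it are irreducible and are cut out transversally when the path parameter is included among the variables. Any path between empty parameters can be made regular by an arbitrarily small change of the $2$--forms, fixing the endpoints. A regular path carries finitely many solutions up to gauge.

\begin{defn}
If $h_0,h_1$ are empty for $\Gamma$, then $\SW(\Gamma;h_0,h_1)\in\Z/2$ is the number of gauge classes of solutions along a regular path from $h_0$ to $h_1$.
\end{defn}

Reducibles occur in codimension $b^+\ge3$. So the solutions over a generic homotopy between two regular paths form a compact $1$--manifold, and the parity does not depend on the path. Concatenation and pull-back by $f\in\diff(Y)$ give
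\begin{align}
\SW(\Gamma;h_0,h_2)&=\SW(\Gamma;h_0,h_1)+\SW(\Gamma;h_1,h_2),\label{add}\\
\SW(f^*\Gamma;f^*h_0,f^*h_1)&=\SW(\Gamma;h_0,h_1).\label{nat}
\end{align}

Call $(g,\mu)$ \emph{small} if $2|\mu|<s$ everywhere and no $\spinc$ structure has a reducible solution. Every psc metric belongs to a small pair, since the second condition is generic in $\mu$. By \eqref{sup}, a small pair is empty for every $\Gamma$.

\begin{lemma}\label{finite}
Let $h_0,h_1$ be small pairs. Then $\SW(\Gamma;h_0,h_1)$ depends only on $\Gamma$ and the isotopy classes of the two metrics, and it vanishes for all but finitely many $\Gamma$.
\end{lemma}

\begin{proof}
Small pairs with isotopic metrics are joined by a path on which $2|\mu|<s$: scale the first form to zero, follow the isotopy, and scale up the second. A nearby regular path satisfies the same inequality, so it carries no solutions by \eqref{sup}. The first assertion now follows from \eqref{add}.

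For the second, fix any path from $h_0$ to $h_1$. By \eqref{sup}, solutions along it have $\|F_A^+\|_2$ bounded independently of $\Gamma$. The condition $d(\Gamma)=-1$ fixes $4\pi^2c^2=\|F_A^+\|_2^2-\|F_A^-\|_2^2$. Hence $\|F_A\|_2$ is bounded, which leaves finitely many classes $c$. For any other $\Gamma$ the path has no solutions.
\end{proof}

\begin{theorem}\label{criterion}
Suppose that $\Gamma$ has infinite orbit under $\diff(Y)$. Suppose also that there are $f\in\diff(Y)$ and a parameter $h$, empty for $\Gamma$, with $f^*\Gamma\cong\Gamma$ and $\SW(\Gamma;h,f^*h)=1$. Then the $\diff(Y)$--orbit of any psc metric $g$ meets infinitely many path components of $\psc(Y)$.
\end{theorem}

\begin{proof}
Suppose that the set $\mathcal O$ of components which it meets is finite. Let $\mathcal B$ be the set of $\spinc$ structures whose invariant is non-zero on some pair of elements of $\mathcal O$. By Lemma~\ref{finite} this set is well defined and finite, and by \eqref{nat} it is $\diff(Y)$--invariant. If $h'$ is a small pair with metric $g$, then
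\[
\SW(\Gamma;h',f^*h')=\SW(\Gamma;h',h)+\SW(\Gamma;h,f^*h)+\SW(\Gamma;f^*h,f^*h')=1,
\]
because the first and third terms in the sum cancel by \eqref{nat}. So $\mathcal B$ contains the infinite orbit of $\Gamma$, a contradiction.
\end{proof}

\section{Basic estimates}

This section is linear. We fix a smooth function $\gamma\colon[0,\infty)\to[0,1]$ which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. We write $\|\cdot\|_p$ for the $L^p$ norm, and $\Delta=d^*d$ on functions.

\subsection{The summand}

Let $N=S^2\times S^2$, with the product $g_0$ of the unit round metrics, and let $\rho$ be the product of two equatorial reflections. This isometry preserves orientation and acts by $-1$ on $H^2(N)$. It is linear in oriented normal coordinates $z$ at a fixed point $p$.

Flatten $g_0$ near $p$, replacing it by $|dz|^2+\gamma(|z|/\delta)(g_0-|dz|^2)$. Since $g_0-|dz|^2=O(|z|^2)$, the scalar curvature stays bounded as $\delta\to0$, and it equals $4$ outside a set of volume $O(\delta^4)$. For small $\delta$, the Sobolev and H\"older inequalities therefore give
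\begin{equation}\label{yamabe}
\|u\|_4^2\le C\int\bigl(6|du|^2+su^2\bigr)
\end{equation}
for all functions $u$. Fix such a $\delta$, and rescale to obtain a $\rho$--invariant metric $g_N$ which satisfies \eqref{yamabe} and is Euclidean on $\{|z|\le1\}$.

We now send $p$ to infinity, as in the Yamabe problem. By \eqref{yamabe} the conformal Laplacian $6\Delta+s$ is positive, so it has a positive Green's function \cite[\S6]{LP}. Let $\chi$ be a smooth invariant function which is zero on $\{|z|\le1\}$ and positive elsewhere, and solve
\[
(6\Delta+s)G=24\pi^2\delta_p+\chi .
\]
Then $G$ is positive and invariant, and $G-|z|^{-2}$ is harmonic in the unit ball. On $\hat N=N-\{p\}$, the metric $\hat g=G^2g_N$ has scalar curvature $\hat s=G^{-3}\chi\ge0$. Use the oriented coordinates $y=\bar z/|z|^2$ on the end, where $z\mapsto\bar z$ is a reflection. For $|y|\ge1$ we have $\hat g=v^2|dy|^2$, where $v=|z|^2G$ satisfies
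\begin{equation}\label{decay}
\nabla^m(v-1)=O(|y|^{-2-m}),\qquad m=0,1,2,
\end{equation}
and $\rho$ acts there by a rotation $R_1\in\SO(4)$. Extend $v$ to a positive invariant function on $\hat N$, and put $\bar g=v^{-2}\hat g$. This metric is Euclidean outside the compact set $K=\hat N-\{|y|>1\}$. The metrics $\hat g$ and $\bar g$ are conformal and uniformly equivalent. We use the first for spinors and the second for gauge fixing.

Since $b^+(N)=1$, the closed self-dual forms on $(N,g_N)$ are the multiples of one form $\theta$, and $\rho^*\theta=-\theta$. Let $\omega$ be a small positive constant multiple of $\hat s\,\theta$. It is self-dual and supported in $K$, and
\begin{equation}\label{omega}
\rho^*\omega=-\omega,\qquad 2|\omega|_{\hat g}\le\hat s,\qquad \int\omega\wedge\theta>0 .
\end{equation}
The last inequality holds because $\theta$, being non-zero in cohomology, is not supported in a ball.

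\begin{lemma}\label{model}
For compactly supported spinors $\varphi$ and $1$--forms $a$ on $\hat N$, and all $t\in\R$,
\[
\|\varphi\|_4\le C\|D\varphi\|_2,\qquad
\|a\|_4+|t|\le C\bigl(\|d^*a\|_2+\|d^+a+t\omega\|_2\bigr).
\]
Here $d^*$ is defined by $\bar g$, and $D$ is the spin Dirac operator of any metric $w^2\hat g$ with $w$ between two fixed positive constants. The constant $C$ depends on $w$ only through these bounds.
\end{lemma}

\begin{proof}
The inequality \eqref{yamabe} is conformally invariant, so it holds for compactly supported functions on $(\hat N,\hat g)$. For $w=1$, the Lichnerowicz formula, Kato's inequality and $\hat s\ge0$ give
\[
\|D\varphi\|_2^2\ge\int\Bigl(\bigl|d|\varphi|\bigr|^2+\tfrac14\hat s|\varphi|^2\Bigr)\ge C^{-1}\|\varphi\|_4^2 .
\]
The general case follows from $D_{w^2\hat g}(w^{-3/2}\varphi)=w^{-5/2}D_{\hat g}\varphi$.

By Stokes' theorem, $t\int\omega\wedge\theta=\int(d^+a+t\omega)\wedge\theta$. The $L^2$ norm of $\theta$ is conformally invariant, hence finite, so $|t|\le C\|d^+a+t\omega\|_2$. Stokes' theorem also gives $\|da\|_2^2=2\|d^+a\|_2^2$. It remains to prove that $\|a\|_4\le C(\|da\|_2+\|d^*a\|_2)$.

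If not, there are $a_j$ with $\|a_j\|_4=1$ and $\|da_j\|_2+\|d^*a_j\|_2\to0$. Both $\hat s$ and the curvature of $\bar g$ are supported in $K$. So \eqref{yamabe}, applied to $|a_j|$, and the Bochner formula for $\bar g$ give
\[
1\le C\bigl(\|\nabla a_j\|_2^2+\|a_j\|_{L^2(K)}^2\bigr),\qquad
\|\nabla a_j\|_2^2\le o(1)+C\|a_j\|_{L^2(K)}^2 .
\]
By Rellich's lemma, a subsequence converges in $L^2_{\rm loc}$ to a non-zero closed and coclosed form $a\in L^4$. As $\hat N$ is simply connected, $a=du$ with $u$ harmonic. On the end, the coefficients of $a$ are Euclidean harmonic functions in $L^4$. They tend to zero by the mean value property, and so are $O(|y|^{-2})$ by comparison with the harmonic function $|y|^{-2}$. Thus $u$ has a limit at infinity, and is constant by the maximum principle. This contradicts $a\ne0$.
\end{proof}

\subsection{The connected sum}

Let $X$ be a closed $4$--manifold with a $\spinc$ structure $\Gamma_X$. Choose a metric $g_X$ which is Euclidean on an oriented coordinate ball $\{|x|\le1\}$, and a connection $A_0$ on the determinant line which is flat on that ball.

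For $0<\eps<1/16$ and $R\in\SO(4)$, form $Z_{\eps,R}\cong X\#N$ from the \emph{outer piece} $X-\{|x|\le\eps\}$ and the \emph{inner piece} $\hat N-\{|y|\ge1/\eps\}$, by identifying $x=\eps Ry$ for $\eps<|x|<1$. Radial cutoff functions on this annulus are extended by constants on either side. From now on all constants are independent of $\eps$ and $R$.

The metrics $g_X$ and $\eps^2\bar g$ fit together to give a metric $\bar g_\eps$. Put
\[
g_\eps=v_\eps^2\,\bar g_\eps,\qquad v_\eps=v+\gamma\bigl(2|x|/\sqrt\eps\bigr)(1-v),\qquad \beta_\eps=\gamma\bigl(|x|/\sqrt\eps\bigr).
\]
Then $v_\eps$ lies between fixed positive constants. The metric $g_\eps$ equals $\eps^2\hat g$ inside the sphere $|x|=\sqrt\eps/2$, and $g_\eps=\bar g_\eps=g_X$ outside the sphere $|x|=\sqrt\eps$. Between these spheres $v-1=O(\eps)$, and by \eqref{decay} each $x$--derivative costs a factor $\eps^{-1/2}$. So the scalar curvature $6v_\eps^{-3}\Delta v_\eps$ is uniformly bounded there. For $\delta\ge\sqrt\eps$, the region inside $|x|=\delta$ has volume $O(\delta^4)$.

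Glue $\Gamma_X$ to the spin structure of $\hat N$ to get a $\spinc$ structure $\Gamma$, and extend $A_0$ as the trivial connection on the inner piece. We have $c_1(\Gamma)=(c_1(\Gamma_X),0)$ and $d(\Gamma)=d(\Gamma_X)-1$. For a pair $\xi=(a,\varphi)$ consisting of a real $1$--form and a positive spinor, let
\[
L\xi=(d^*a,\ d^+a,\ D_{A_0}\varphi),
\]
where $d^*$ is defined by $\bar g_\eps$ and $D_{A_0}$ by $g_\eps$. This elliptic operator has real index $d(\Gamma)$. We regard $\omega$ as the element $(0,\omega,0)$ of its target, and also write $L$ for the corresponding operator on $X$.

If $u$ is a section over $X$, then $\beta_\eps u$ is a section over $Z_{\eps,R}$. Given $\eps_j\to0$ and any $R_j$, write $Z_j=Z_{\eps_j,R_j}$ and $\beta_j=\beta_{\eps_j}$. We say that sections $u_j$ over $Z_j$ \emph{converge to $u$ in $L^p$}, for $p=2$ or $4$, if $u\in L^p(X)$ and $\|u_j-\beta_ju\|_p\to0$. This implies $\|u_j\|_p\to\|u\|_p$.

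\begin{lemma}\label{limit}
Let $\xi_j\in L^2_1(Z_j)$ and $t_j\in\R$, and put $\zeta_j=L\xi_j+t_j\omega$. Suppose that $\|\xi_j\|_4$ and $\|\zeta_j\|_2$ are bounded.
\begin{enumerate}
\item A subsequence of the $\xi_j$ converges in $L^2$ to some $\xi\in L^4(X)$.
\item If also $\zeta_j\to\zeta$ in $L^2$, then $\xi\in L^2_1(X)$ and $L\xi=\zeta$. Moreover, along this subsequence, $\xi_j\to\xi$ in $L^4$ and $t_j\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any compact subset of $X-\{x=0\}$, the operators and metrics agree with those of $X$ for large $j$, and $\omega=0$. Interior elliptic estimates and Rellich's lemma give a subsequence converging in $L^2_{\rm loc}$ on $X-\{x=0\}$, with limit $\xi\in L^4$. By H\"older's inequality, the $L^2$ norms of $\xi_j$ and $\xi$ inside $|x|=\delta$ are $O(\delta)$ once $\sqrt{\eps_j}\le\delta$. This proves (1).

For (2), we have $L\xi=\zeta$ away from $x=0$. So $L(\beta_j\xi)=\beta_j\zeta+d\beta_j\cdot\xi$, where the dot denotes the symbol of $L$. The norm $\|d\beta_j\|_4$ does not depend on $j$, so
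\[
\|d\beta_j\cdot\xi\|_2\le C\|\xi\|_{L^4(|x|\le2\sqrt{\eps_j})}\to0 .
\]
It follows that $L\xi=\zeta$ on all of $X$, whence $\xi\in L^2_1$. It also follows that $L(\xi_j-\beta_j\xi)+t_j\omega\to0$ in $L^2$. To finish, apply to $(\xi_j-\beta_j\xi,t_j)$ the uniform inequality
\begin{equation}\label{garding}
\|\eta\|_4+|t|\le C\bigl(\|L\eta+t\omega\|_2+\|\eta\|_2\bigr),\qquad \eta\in L^2_1(Z_{\eps,R}).
\end{equation}

To prove \eqref{garding}, fix a radial cutoff $\kappa$ equal to $1$ inside $|x|=1/2$ and $0$ outside $|x|=3/4$. The inequalities of Lemma~\ref{model} are unchanged when the metric is multiplied by $\eps^2$, so they apply to $(\kappa\eta,t)$, with $w=v_\eps/v$. The elliptic and Sobolev estimates on $X$ apply to $(1-\kappa)\eta$. Since $\kappa\omega=\omega$, the only errors are the terms $\pm d\kappa\cdot\eta$, which are bounded by $C\|\eta\|_2$. Adding the two estimates gives \eqref{garding}.
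\end{proof}

\section{Calculation for a connected sum}

Suppose now that $b^+(X)\ge2$ and $d(\Gamma_X)=0$. Then $Z=X\#N$ has $b^+\ge3$ and $d(\Gamma)=-1$. The following is a special case of the formula of Baraglia and Konno \cite{BK}. We prove it from Lemma~\ref{limit}.

\begin{theorem}\label{calc}
There are $f\in\diff(Z)$ with $f^*\Gamma\cong\Gamma$ and a parameter $h$, empty for $\Gamma$, such that $\SW(\Gamma;h,f^*h)$ is the mod $2$ Seiberg--Witten invariant of $(X,\Gamma_X)$.
\end{theorem}

Choose $\mu_X$ generically, so that the moduli space $\mathcal M_X$ for $(\Gamma_X,g_X,\mu_X)$ consists of finitely many irreducible regular points. Their number mod $2$ is the invariant of $(X,\Gamma_X)$. On $Z_{\eps,R}$, consider the parameters
\[
h_{R,t}=(g_\eps,\ \beta_\eps\mu_X+t\omega),\qquad -1\le t\le1 .
\]
Under rescaling of the metric, $|\omega|$ and $\hat s$ are both multiplied by $\eps^{-2}$. So \eqref{omega} shows that $2|\mu|-s\le0$ inside $|x|=\sqrt\eps/2$, and this function is uniformly bounded elsewhere. By \eqref{sup}, all solutions satisfy
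\begin{equation}\label{bound}
\|\varphi\|_\infty\le C .
\end{equation}

Write $A=A_0+ia$ and impose the gauge condition $d^*a=0$, which leaves only the constant gauge transformations. The equations on $Z_{\eps,R}$ become
\begin{equation}\label{swZ}
L\xi+t\omega+Q(\xi)+\beta_\eps\nu=0,
\end{equation}
where $Q(\xi)=(0,\,iq(\varphi),\,\frac i2a\cdot\varphi)$ and $\nu=(0,\,\mu_X-iF_{A_0}^+,\,0)$. Those on $X$ become
\begin{equation}\label{swX}
L\xi+Q(\xi)+\nu=0 .
\end{equation}
The symmetric bilinear map associated with $Q$ satisfies $\|Q(\xi,\xi')\|_2\le C\|\xi\|_4\|\xi'\|_4$.

We recall that $L^2_1$ solutions of these equations are smooth. Indeed, write $\xi=\xi'+\xi''$ with $\xi'$ smooth and $\|\xi''\|_4$ small. Then $(L+Q(\xi'',\cdot))\xi\in L^3$, and $Q(\xi'',\cdot)$ is small as an operator $L^p_1\to L^p$ for both $p=2$ and $p=3$. Hence $\xi\in L^3_1\subset L^{12}$, and the usual bootstrapping applies.

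\begin{proposition}\label{compact}
Let $(\xi_j,t_j)$ solve \eqref{swZ} on $Z_j$, with $\eps_j\to0$ and $|t_j|\le1$. After passing to a subsequence, $t_j\to0$ and $\xi_j$ converges in $L^4$ to a solution of \eqref{swX}.
\end{proposition}

\begin{proof}
By \eqref{bound}, $d^+a_j+t_j\omega$ is bounded in $L^2$. We claim that $\|a_j\|_4$ is bounded. Otherwise, pass to a subsequence with $\|a_j\|_4\to\infty$ and apply Lemma~\ref{limit} to $(a_j,0)/\|a_j\|_4$ and $t_j/\|a_j\|_4$. The limit is a $1$--form on $X$ of norm $1$ with $d^*a=d^+a=0$, which is impossible since $b_1(X)=0$.

So $Q(\xi_j)$ is bounded in $L^2$, and by Lemma~\ref{limit}(1) we may assume that $\xi_j\to\xi=(a,\varphi)$ in $L^2$. By \eqref{bound}, $\varphi$ is bounded and $\varphi_j\to\varphi$ in $L^4$. Therefore
\[
\|Q(\xi_j)-Q(\beta_j\xi)\|_2\le C\bigl(\|\varphi_j\|_\infty\|\xi_j-\beta_j\xi\|_2+\|\xi\|_4\|\varphi_j-\beta_j\varphi\|_4\bigr)\to0 .
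\]
As $Q(\beta_j\xi)=\beta_j^2Q(\xi)$, this says that $Q(\xi_j)\to Q(\xi)$ in $L^2$. Now apply Lemma~\ref{limit}(2).
\end{proof}

In particular, if $\eps$ is small then for every $R$ the parameters $h_{R,\pm1}$ are empty, and there are no reducible solutions for $|t|\le1$.

\begin{proposition}\label{count}
For small $\eps$, the path $t\mapsto h_{\id,t}$ is regular, and the gauge classes of solutions along it are in bijection with $\mathcal M_X$.
\end{proposition}

\begin{proof}
Choose a solution $\xi_0=(a_0,\varphi_0)$ of \eqref{swX} representing each point of $\mathcal M_X$, and consider one of them. To remove the constant gauge transformations, let
\[
\lambda(\xi)=\Bigl(\im\int\langle\varphi,\beta_\eps\varphi_0\rangle,\ 0,\ 0\Bigr),
\]
where the first entry is a constant function. Since $d^*a$ has mean zero for $\bar g_\eps$, adding $\lambda(\xi)$ to the left side of \eqref{swZ} is the same as imposing the extra equation $\lambda(\xi)=0$. Substituting $\xi=\beta_\eps\xi_0+\eta$ and using \eqref{swX}, this augmented equation becomes
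\begin{equation}\label{fixed}
T_\eps(\eta,t)+Q(\eta)+r_\eps=0,
\end{equation}
where
\[
T_\eps(\eta,t)=L\eta+t\omega+2Q(\beta_\eps\xi_0,\eta)+\lambda(\eta),\qquad
r_\eps=d\beta_\eps\cdot\xi_0+(\beta_\eps^2-\beta_\eps)Q(\xi_0).
\]
Since $\xi_0$ is bounded, $\|r_\eps\|_2=O(\sqrt\eps)$.

Let $T_0$ be the analogous operator on $X$, with $\beta_\eps$ replaced by $1$ and no term $t\omega$. It is injective. Indeed $\xi_0$ is a regular point of a $0$--dimensional moduli space, so an element of $\ker T_0$ is tangent to the gauge orbit. The conditions $d^*a=0$ and $\lambda=0$ then force it to vanish. We claim that for small $\eps$
\begin{equation}\label{inverse}
\|\eta\|_4+|t|\le C\|T_\eps(\eta,t)\|_2 .
\end{equation}
If not, take $\eps_j\to0$ and $\|\eta_j\|_4+|t_j|=1$ with $\|T_{\eps_j}(\eta_j,t_j)\|_2\to0$. By Lemma~\ref{limit}(1), a subsequence of the $\eta_j$ converges in $L^2$ to some $\eta$. The last two terms of $T_{\eps_j}(\eta_j,t_j)$ then converge in $L^2$. So Lemma~\ref{limit}(2) gives $T_0\eta=0$ and $\|\eta\|_4=1$, a contradiction.

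The operator $T_\eps\colon L^2_1\oplus\R\to L^2$ has index $d(\Gamma)+1=0$, so it is invertible by \eqref{inverse}. There is therefore a $\delta>0$, independent of $\eps$, such that for small $\eps$ the map
\[
(\eta,t)\mapsto-T_\eps^{-1}\bigl(Q(\eta)+r_\eps\bigr)
\]
is a contraction of the ball $\|\eta\|_4+|t|\le\delta$ in $L^4\oplus\R$. Thus \eqref{fixed} has exactly one solution in this ball. It lies in $L^2_1\oplus\R$ and has norm $O(\sqrt\eps)$ in $L^4\oplus\R$. The linearization $T_\eps+2Q(\eta,\cdot)$ at this solution is injective by \eqref{inverse}, and hence onto. So the solution is cut out transversally.

We have found one solution for each point of $\mathcal M_X$. As $\eps\to0$ these converge to the chosen representatives, which lie in distinct gauge orbits, so they are inequivalent for small $\eps$. Suppose that there were a further gauge class of solutions for each term of a sequence $\eps_j\to0$. By Proposition~\ref{compact}, after passing to a subsequence and changing phases, these solutions $(\xi_j,t_j)$ converge to one of the $(\xi_0,0)$. Since $\int\langle\varphi_j,\beta_j\varphi_0\rangle\to\|\varphi_0\|_2^2>0$, a further change of phase, tending to $1$, arranges that $\lambda(\xi_j)=0$. For large $j$ we obtain a solution of \eqref{fixed} in the $\delta$--ball, which must be the one already found. This contradiction completes the proof.
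\end{proof}

\begin{proof}[Proof of Theorem~\ref{calc}]
Fix a small $\eps$, and take $Z=Z_{\eps,\id}$ and $h=h_{\id,1}$. Choose a smooth path $R_\tau$ in $\SO(4)$ from $R_0=\id$ to the rotation $R_1$ by which $\rho$ acts on the end of $\hat N$. With the cutoff $\kappa$ used above, define $\Phi_\tau\colon Z\to Z_{\eps,R_\tau}$ by $x\mapsto R_{\tau\kappa(x)}x$ on the annulus $\eps<|x|<1$. This extends by the identity over both $K$ and the rest of $X$.

The identity of the outer piece and the map $\rho$ of the inner piece define a diffeomorphism $J\colon Z_{\eps,R_1}\to Z$. Since $\rho^*\omega=-\omega$, we have $J^*h=h_{R_1,-1}$. Put $f=J\circ\Phi_1$. The maps $f$ and $\Phi_\tau$ are the identity on $X-\{|x|\le1\}$, which contains a surface dual to $c_1(\Gamma)$, so they preserve $\Gamma$.

Join $h$ to $f^*h$ in two steps. First follow $h_{\id,t}$ from $t=1$ to $t=-1$. By Proposition~\ref{count} this contributes $\#\mathcal M_X$. Then follow $\Phi_\tau^*h_{R_\tau,-1}$ from $\tau=0$ to $\tau=1$, ending at $\Phi_1^*J^*h=f^*h$. All the parameters on this second path are empty, by Proposition~\ref{compact}. Hence $\SW(\Gamma;h,f^*h)\equiv\#\mathcal M_X\pmod2$.
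\end{proof}

\section{Isotopy versus concordance}

We use the surgery theorem of Gromov--Lawson and Schoen--Yau \cite{GL,SY}: a psc metric yields a psc metric on the result of any surgery of codimension at least $3$, and the metric need only be changed near the surgery sphere. The next proposition is the relative form of the bordism argument in \cite{GL}. It is proved in \cite{R01} for diffeomorphisms bordant to the identity. Frenck \cite{F} and Ebert \cite{E} use the bordism class of the mapping torus in a similar way.

\begin{proposition}\label{concordant}
Let $Z$ be a closed, simply connected, non-spin $4$--manifold. Then $f^*g$ is concordant to $g$ for every $g\in\psc(Z)$ and every $f\in\diff(Z)$.
\end{proposition}

\begin{proof}
Let $V_1$ be $Z\times[0,1]$, with the standard identification of its boundary with $Z\sqcup Z$. Let $V_0$ be the same manifold with its boundary identified by $\id\sqcup f$. The product metric $g+dt^2$ is a psc metric on $V_0$ with boundary values $g$ and $f^*g$. The oriented bordism group $\Omega_5\cong\Z/2$ is generated by $\SU(3)/\SO(3)$, which has a psc metric. After adding a disjoint copy of this manifold to $V_0$ if necessary, $V_0\cup_\partial-V_1$ bounds. So there is an oriented cobordism $U^6$ from $V_1$ to $V_0$, relative to the boundary.

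By interior surgeries, make $U$ connected and simply connected. The kernel of $w_2\colon\pi_2(U)\to\Z/2$ is generated by finitely many disjoint embedded spheres with trivial normal bundles. After surgery on them, $w_2$ is injective on $\pi_2(U)$. Since $Z$ is not spin, $\pi_2(V_1)\to\pi_2(U)$ is then onto, and $(U,V_1)$ is $2$--connected.

An $r$--connected cobordism of dimension at least $r+4$ has a handle decomposition with no handles of index $\le r$ \cite{W71}. So $U$ is built on $V_1$ with handles of index at least $3$. Read in the other direction, this says that $V_1$ is obtained from $V_0$ by interior surgeries of codimension at least $3$. The surgery theorem gives a psc metric on $V_1$ which is unchanged near the boundary, and this is the required concordance.
\end{proof}

\begin{theorem}\label{general}
Let $X$ be a closed, simply connected, non-spin $4$--manifold with indefinite intersection form and $b^+(X)\ge2$. Suppose that some $\Gamma_X$ with $d(\Gamma_X)=0$ has odd Seiberg--Witten invariant. Then every concordance class of psc metrics on $Z=X\#(S^2\times S^2)$ contains infinitely many isotopy classes.
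\end{theorem}

\begin{proof}
By Proposition~\ref{concordant}, the concordance class of a psc metric contains its whole $\diff(Z)$--orbit. By Theorems~\ref{criterion} and~\ref{calc}, it is enough to show that $c=c_1(\Gamma)\in H^2(X)\subset H^2(Z)$ has an infinite orbit. Since the form of $X$ is indefinite, Wall's theorem \cite[Theorem 2]{W64} says that every automorphism of the intersection form of $Z$ is induced by a diffeomorphism.

As $X$ is not spin, $c\ne0$. Choose $b\in H^2(X)$ with $b^2$ even and $c\cdot b\ne0$, and a non-zero $e\in H^2(S^2\times S^2)$ with $e^2=0$. The map
\[
\alpha\mapsto\alpha+(\alpha\cdot e)\,b-\bigl(\alpha\cdot b+\tfrac12b^2(\alpha\cdot e)\bigr)e
\]
is an automorphism of the form. Its $m$th power takes $c$ to $c-m(c\cdot b)e$, and these classes are distinct.
\end{proof}

\begin{corollary}[Ruberman]\label{main}
For $n\ge2$ and $k>10n$, the manifold $Z=\#_{2n}\cp\#_k\cpbar$ has psc metrics, and each concordance class of them contains infinitely many isotopy classes. In particular $\psc(Z)$ has infinitely many path components, and concordance does not imply isotopy.
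\end{corollary}

\begin{proof}
The manifold $Z$ has a psc metric by the surgery theorem. Let $X$ be the elliptic surface $E(n)$ blown up at $k-10n\ge1$ points. It is a simply connected K\"ahler surface with odd indefinite form and $b^+=2n-1\ge3$. Its canonical $\spinc$ structure therefore has $d=0$ and invariant $\pm1$ \cite{Wi,M}. There are diffeomorphisms
\[
E(n)\#\cp\cong\#_{2n}\cp\#_{10n-1}\cpbar,\qquad \cpbar\#(S^2\times S^2)\cong\cp\#_2\cpbar ,
\]
the first due to Moishezon \cite{Mo}; see \cite{GS} for both. Hence $X\#(S^2\times S^2)\cong Z$, and Theorem~\ref{general} applies.
\end{proof}

\section{Concluding remarks}

The proof also covers $k=10n$ when $n\ge3$ is odd, which is the case considered in \cite{B}. For these $n$ the surface $E(n)$ is not spin, so $E(n)\#(S^2\times S^2)\cong E(n)\#\cp\#\cpbar$ by \cite{W64}, and no blow-up is needed.

The infinitely many components that we find are met by the orbit of any given psc metric. So any non-empty $\diff(Z)$--invariant subspace of $\psc(Z)$ also has infinitely many path components. For the same reason, the argument gives no information about the components of $\psc(Z)/\diff(Z)$.

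\begin{thebibliography}{99}

\bibitem{AT} C Ann\'e, J Takahashi, \emph{$p$--spectrum and collapsing of connected sums}, arXiv:0807.0760

\bibitem{AR} D Auckly, D Ruberman, \emph{Families of diffeomorphisms, embeddings, and positive scalar curvature metrics via Seiberg--Witten theory}, arXiv:2501.11892

\bibitem{B} D Baraglia, \emph{On the mapping class groups of simply-connected smooth $4$--manifolds}, arXiv:2310.18819

\bibitem{BK} D Baraglia, H Konno, \emph{A gluing formula for families Seiberg--Witten invariants}, Geom. Topol. 24 (2020) 1381--1456

\bibitem{DK} S\,K Donaldson, P\,B Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press (1990)

\bibitem{E} J Ebert, \emph{Cancellation properties for exotic $4$--dimensional positive scalar curvature metrics}, arXiv:2505.16542

\bibitem{F} G Frenck, \emph{The action of the mapping class group on metrics of positive scalar curvature}, arXiv:1912.08613

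\bibitem{GS} R\,E Gompf, A\,I Stipsicz, \emph{$4$--manifolds and Kirby calculus}, American Mathematical Society (1999)

\bibitem{GL} M Gromov, H\,B Lawson Jr, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980) 423--434

\bibitem{KPT} S Kang, J Park, M Taniguchi, \emph{Exotic diffeomorphisms and psc metrics on the $4$--sphere}, arXiv:2611.37808

\bibitem{LP} J\,M Lee, T\,H Parker, \emph{The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987) 37--91

\bibitem{LL} T-J Li, A-K Liu, \emph{Family Seiberg--Witten invariants and wall crossing formulas}, Comm. Anal. Geom. 9 (2001) 777--823

\bibitem{Mo} B Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Mathematics 603, Springer (1977)

\bibitem{M} J\,W Morgan, \emph{The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Princeton University Press (1996)

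\bibitem{N} L\,I Nicolaescu, \emph{Notes on Seiberg--Witten theory}, American Mathematical Society (2000)

\bibitem{R98} D Ruberman, \emph{An obstruction to smooth isotopy in dimension $4$}, Math. Res. Lett. 5 (1998) 743--758

\bibitem{R01} D Ruberman, \emph{Positive scalar curvature, diffeomorphisms and the Seiberg--Witten invariants}, Geom. Topol. 5 (2001) 895--924

\bibitem{SY} R Schoen, S\,T Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979) 159--183

\bibitem{T1} J Tomlin, \emph{A general connected sum formula for the families Bauer--Furuta invariant}, arXiv:2510.14201

\bibitem{T2} J Tomlin, \emph{A general connected sum formula for the families Seiberg--Witten invariant}, arXiv:2510.17141

\bibitem{W64} C\,T\,C Wall, \emph{Diffeomorphisms of $4$--manifolds}, J. London Math. Soc. 39 (1964) 131--140

\bibitem{W71} C\,T\,C Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971) 597--604

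\bibitem{Wi} E Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994) 769--796

\end{thebibliography}
\end{document}
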